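\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\gc}{g_{\mathbb C}}
\begin{document}

\title{Dynamical degrees of freedom of a quantum system and the minimal generation of quantumness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buri\'c conjectured that a quantum system which conserves the variables defining its structural degrees of freedom generates no quantumness and has equally many structural and dynamical degrees of freedom. Both assertions fail. We prove a quantitative relation that holds in their place, for every Hamiltonian on a system with a K\"ahler--Einstein phase space. The mean generated quantumness is bounded below by an explicit multiple of the number of dynamical degrees of freedom in excess of the rank of the dynamical algebra. No locality or non-resonance is assumed. For $n$ qubits with $r>n$ dynamical degrees of freedom the least possible quantumness is $n2^{-n}(r-n)$ up to absolute constants, and the threshold for having any excess is $(4/3+o(1))\,n2^{-n}$. Matching bounds are also obtained for higher spins, fermions and bosons.
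\end{abstract}

\section{Introduction}

A quantum system and its classical model share a dynamical algebra, and hence the number of structural degrees of freedom (NSDF). They need not share the number of dynamical degrees of freedom (NDDF), which is the dimension of the manifold filled by a generic orbit. Buri\'c \cite{Buric} proposed to relate these numbers to the generation of quantumness, that is, to the departure of the evolving state from the coherent states. He conjectured that conservation of the Casimir elements defining the structural degrees of freedom implies NDDF $=$ NSDF and prevents generation of quantumness.

Two extreme situations are understood. Hamiltonians that generate no quantumness at all are, apart from known exceptions, linear in the generators \cite{MS,DRV,Akh}. At the other extreme, equilibration theory \cite{LPSW,SF} treats spectra with few coinciding energy gaps, and Huang \cite{Huang} proved that non-degenerate gaps force extensive entanglement from random product states. These estimates lose their force when the gaps are as degenerate as those of a free system. For such spectra, time-averaged entanglement has been computed in particular models \cite{NM,LKA}. We know of no earlier bound in terms of NDDF.

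We shall show that a system with an $N$-dimensional Hilbert space, an algebra of rank $l$ and NDDF $=r>l$ generates mean quantumness at least proportional to $(r-l)/N$ (Theorem 1). Only the rational relations among the eigenvalues enter, and the eigenvectors are arbitrary. For qubits and for fermionic Fock space, the bound has the optimal order for every $r>l$ and every system size.

Section 2 recalls the degrees of freedom, following \cite{ZFYW,Buric}. Section 3 introduces the quantumness \cite{DF,BKOV} and its mean, an analogue of the entangling power \cite{ZZF}. The quadratic form used there is that of the Berezin transform, whose relation to the Laplacian is studied in \cite{IKPS}. Section 4 contains three estimates. The first is an analogue of Mader's theorem on the edge connectivity of transitive graphs \cite{Mader}; for other isoperimetric inequalities for qubits see \cite{RWZ}. The third is a quantitative counterpart of a theorem of Montgomery and Zippin \cite{MZ}. Section 5 gives counterexamples to the conjecture, the extremal examples and the main theorems. Section 6 is a summary.

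\section{Two types of degrees of freedom}

\subsection{Structural degrees of freedom}

Let $g$ be a compact semisimple Lie algebra of rank $l$ and dimension $D$, with simple factors of types A, D or E. It is realized faithfully and irreducibly by Hermitian operators on $\mathcal H=\mathbb C^N$, with the bracket $A\times B=-i[A,B]$, and generates a group $G$. We normalize the invariant scalar product so that roots have squared length $2$, and fix an orthonormal basis $L_1,\dots,L_D$. The highest weight is $\lambda$, and $\rho$ is half the sum of the positive roots. For operators, $\|\cdot\|$ is the Hilbert--Schmidt norm and $\|\cdot\|_1$ the trace norm.

The $g$-coherent states form the $G$-orbit $\Gamma$ of the highest weight ray. It is a connected complex submanifold of the projective space and carries the Fubini--Study metric. The classical model of a Hamiltonian $H$ is the flow on $\Gamma$ with Hamilton's function $\av H_x=\av{x|H|x}$.

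{\it Definition of NSDF.} NSDF is the complex dimension of $\Gamma$.

The weights of the tangent space at the highest weight ray span the root space, so NSDF $\ge l$.

\subsection{Dynamical degrees of freedom}

Let $H=\sum_E EP_E$, and let $\Phi$ be the vector space over $\mathbb Q$ spanned by the Bohr frequencies $E-E'$.

{\it Definition of NDDF.} NDDF is the dimension $r$ of the closure of a generic orbit. For the quantum evolution of rays, Kronecker's theorem gives $r=\dim_{\mathbb Q}\Phi\le N-1$.

For an operator $A$ we write
\[
A(t)=e^{iHt}Ae^{-iHt}=\sum_\omega e^{i\omega t}A^\omega,\qquad A^\omega=\sum_{E-E'=\omega}P_EAP_{E'} .
\]

{\bf Remark 1.} For our algebras, Onishchik's theorem \cite[\S3.3]{Akh} says that the connected automorphism group of $\Gamma$ is induced by $G_{\mathbb C}$. The connected isometry group is therefore induced by $G$, and the group of unitaries preserving $\Gamma$ has identity component $U(1)G$. This gives the known criterion: the evolution preserves $\Gamma$ if and only if $H\in g\oplus\mathbb R1$. In that case $\Phi$ is spanned by the values of the simple roots, so $r\le l$.

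\section{$g$-coherent states and the mean quantumness}

The quantumness of a state is $\Delta(\psi)=\sum_a(\av{L_a^2}_\psi-\av{L_a}_\psi^2)$. Its minimum $\Delta_0=2(\lambda,\rho)$ is attained exactly on $\Gamma$ \cite{DF,BKOV}. The Casimir operator is $\sum_aL_a^2=C=|\lambda|^2+\Delta_0$, and we put
\[
\beta=|\lambda|^2/C .
\]
Let $dx$ be the invariant measure on $\Gamma$ of total mass $N$, so that $\int|x\rangle\langle x|\,dx=1$.

{\it Definition of the mean generated quantumness.}
\[
Q(H)=\lim_{T\to\infty}\frac1{TN}\int_0^T\!dt\int\big(\Delta(e^{-iHt}x)-\Delta_0\big)\,dx .
\]

{\it Definition of an Einstein system.} The system is Einstein if it consists of $n\ge1$ identical parts, $g=g_0^{\oplus n}$ and $\mathcal H=\mathcal H_0^{\otimes n}$ with $g_0$ simple, and the metric of $\Gamma$ is Einstein.

The metric condition holds whenever the highest weight of $\mathcal H_0$ is a multiple of a fundamental weight or of $\rho$ \cite[Ch.~8]{Besse}. All systems below are Einstein, except in Theorem 3. Then $\tr L_aL_b=I\delta_{ab}$ with $I=NC/D$. We denote by $h$ the Coxeter number of $g_0$.

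Let $\nu_1<\nu_2$ be the two smallest positive eigenvalues of $-\frac14\nabla^2$ on $\Gamma$, and put
\[
\eta=1-\nu_1/\nu_2 .
\]
This is a property of the classical phase space, unchanged by $\lambda\to k\lambda$. By Matsushima's theorem \cite{Mat,Besse}, the first eigenspace of a compact K\"ahler--Einstein manifold with positive Ricci curvature and nonzero Killing fields consists of their Hamilton's functions of mean zero. By Remark 1 these are the functions $\av Z_x$, $Z\in g$.

{\bf Examples.}

1) For $n$ spins $j$ the generators are $\sqrt2J^i_{x,y,z}$, and
\[
l={\rm NSDF}=n,\quad D=3n,\quad h=2,\quad \Delta_0=2jn,\quad \beta=\frac j{j+1}.
\]
The eigenvalues of the Laplacian are proportional to $\sum_ik_i(k_i+1)$, so $\eta\ge1/2$. For qubits, $\Delta-\Delta_0$ is the sum of the one-qubit linear entropies.

2) For $d\ge4$ fermionic modes with fixed parity, $g=so(2d)$. The generators are $\frac i2\chi_u\chi_v$, $u<v$, where the $\chi_u$ are Majorana operators, and
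\[
N=2^{d-1},\quad l=d,\quad h=2d-2,\quad \Delta_0=\frac{d(d-1)}2,\quad \beta=\frac1{2d-1}.
\]
The functions on $\Gamma=SO(2d)/U(d)$ carry the highest weights $(k_1,k_1,k_2,k_2,\dots)$. The two smallest positive Casimir values are $4(d-1)$ and $8(d-2)$, so $\eta\ge1/4$.

3) A fixed number of bosons or fermions in $d$ modes, with $g=su(d)$, is an Einstein system. This includes the $su(3)$ Lipkin model treated in \cite{Buric}.

\medskip
Write $A=A_\parallel+A_\perp$, where $A_\parallel$ is the orthogonal projection of $A$ on the complexification $\gc$. Define
\begin{align*}
\V(A)&=\int\|(A-\av A_x)x\|^2dx=\|A\|^2-\int|\av A_x|^2dx,\\
\F(A)&=\V(A)-(1-\beta)\|A\|^2=\beta\|A\|^2-\int|\av A_x|^2dx .
\end{align*}
Note that $\V(A^\dagger)=\V(A)$.

{\bf Lemma 1.} {\it For $Z\in g$ and any $A$,
\begin{equation}\label{eig}
\int\av Z_x\av A_x\,dx=\beta\tr ZA .
\end{equation}
For traceless $A$,
\begin{equation}\label{split}
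\V(A)=(1-\beta)\|A_\parallel\|^2+\V(A_\perp),\qquad \F(A)=\F(A_\perp)\ge\beta\eta\,\V(A_\perp).
\end{equation}
In particular $\V(A)\ge(1-\beta)\|A\|^2$.}

{\it Proof.} It suffices to treat Hermitian traceless $A$. The projection of $(A-\av A_x)x$ on the complex tangent space of $\Gamma$ has length $\frac12|\nabla\av A_x|$. For $A\in g$ the vector is itself tangent. Hence
\[
\V(A)\ge\frac14\int|\nabla\av A_x|^2dx\ge\nu_1\int\av A_x^2\,dx,
\]
with equalities on $g$. Summing over $A=L_a$ gives $\nu_1=\Delta_0/|\lambda|^2=(1-\beta)/\beta$, so that
\[
\F(A)=\beta\Big(\V(A)-\nu_1\int\av A_x^2\,dx\Big).
\]
This form is non-negative and vanishes on $g$, so $g$ lies in its kernel. That proves (\ref{eig}) and the equalities in (\ref{split}). By (\ref{eig}), $\av{A_\perp}_x$ is orthogonal to the first eigenspace. Thus $\V(A_\perp)\ge\nu_2\int\av{A_\perp}_x^2dx$, which gives the inequality. $\square$

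We have $\int\Delta(e^{-iHt}x)dx=\sum_a\V(L_a(t))$ and $(1-\beta)\sum_a\|L_a(t)\|^2=N\Delta_0$. Averaging over time gives
\begin{equation}\label{QW}
NQ(H)=\sum_{a,\omega}\F(L_a^\omega)\ge\beta\eta W,\qquad W=\sum_{a,\omega}\V\big((L_a^\omega)_\perp\big).
\end{equation}

\section{Bohr frequencies and the dynamical algebra}

Define operators on $\gc$ by $M_\omega A=(A^\omega)_\parallel$. They are non-negative and sum to the identity, and $M_{-\omega}$ is the transpose of $M_\omega$ in the basis $L_a$.

{\it Definition of dominant frequencies.} The frequency $\omega$ is dominant if $M_\omega$ has an eigenvalue greater than $1/2$. The rational span of the dominant frequencies is $\Phi_0$, and $s=\dim_{\mathbb Q}\Phi_0$.

Since $\sum_\omega\tr M_\omega=D$, fewer than $D$ dominant frequencies are positive. Hence $s<D$. We shall show that each direction of $\Phi/\Phi_0$ contributes a fixed amount to $W$, and that $s\le l$ unless $W$ is large.

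\subsection{The boundary of a subspace}

For a projector $\Pi$ put
\[
\partial(\Pi)=\sum_a\|(1-\Pi)L_a\Pi\|^2=\frac12\sum_a\|[L_a,\Pi]\|^2,\qquad \kappa=\min_{\Pi\ne0,1}\partial(\Pi).
\]
For a projector of rank one, $\partial$ is the quantumness, so $\kappa\le\Delta_0$. Let $\gamma$ be the least positive value of $(\lambda,\alpha)$ over simple roots $\alpha$.

{\bf Lemma 2.} {\it (a) Always $\kappa\ge\gamma/(8\beta)$. (b) For $n$ spins $j$, $\kappa=\Delta_0$. (c) For the fermions of Example 2, $\kappa\ge2\Delta_0/3$.}

{\it Proof.} Let $\Pi$ have rank $p$, with $0<p<N$.

(a) Put $q(x)=\av\Pi_x$ and $\mathcal N_x=|\lambda|^2-\sum_a\av{L_a}_xL_a$. If $x$ is the highest weight vector, $\mathcal N_x$ equals $(\lambda,\lambda-\mu)$ on the weight space $\mu$. Hence $\mathcal N_xx=0$ and $\mathcal N_x\ge\gamma(1-|x\rangle\langle x|)$ for all $x\in\Gamma$. By (\ref{eig}),
\[
\beta\,\partial(\Pi)=p|\lambda|^2-\beta\sum_a\tr L_a\Pi L_a\Pi=\int\av{x|\Pi\mathcal N_x\Pi|x}\,dx\ge\gamma\int q(1-q)\,dx .
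\]
If $q$ never equals $1/2$, we may assume $q<1/2$ everywhere by passing to $1-\Pi$. The last integral is then at least $p/2$.

Otherwise let $q(x_0)=1/2$. The vector $w=(2\Pi-1)x_0$ is normalized and orthogonal to $x_0$. Define, almost everywhere, $\zeta(x)=\av{w|x}\av{x|x_0}/|\av{x|x_0}|$. Then
\[
4q(1-q)=\|2(\Pi-q)x\|^2\ge|\av{w|x}-(2q-1)\av{x_0|x}|^2\ge({\rm Im}\,\zeta)^2 .
\]
Along the measure-preserving flow $e^{i\theta\mathcal N_{x_0}}$, the function $\zeta$ has only strictly positive frequencies, so $\int\zeta^2dx=0$. As $\int|\zeta|^2dx=1$, we get $\int({\rm Im}\,\zeta)^2dx=1/2$. Hence $\int q(1-q)dx\ge1/8$.

(b) Put $N_0=2j+1$. If $0\le Y\le1$ and $\tr Y$ is a multiple of $1/N_0$ but not an integer, then
\begin{equation}\label{frac}
\tr(Y-Y^2)\ge(N_0-1)/N_0^2 .
\end{equation}
Indeed, by concavity the minimum at fixed trace occurs when at most one eigenvalue differs from $0$ and $1$. Let $k\le n$ be the least exponent such that $N_0^k$ does not divide $p$. Let $\partial_i$ be the contribution of spin $i$ to $\partial(\Pi)$.

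Suppose $k=1$. On $\mathbb C^2\otimes\mathcal H$ we have $\sum_a\sigma_a\otimes J_a^i=N_0P-(j+1)$, where $P$ is a projector. The operator $Y=(1\otimes\Pi)P(1\otimes\Pi)$ has trace $p+p/N_0$. Therefore $\partial_i=N_0^2\tr(Y-Y^2)\ge2j$ for every $i$.

Suppose $k\ge2$, and take a set $S$ of $k$ spins. The orthogonal projection of $\Pi$ on the operators acting trivially on $S$ is $1\otimes Y$, with $Y=N_0^{-k}\tr_S\Pi$. By (\ref{frac}),
\begin{equation}\label{dist}
\|\Pi-1\otimes Y\|^2=N_0^k\tr(Y-Y^2)\ge N_0^{k-2}(N_0-1).
\end{equation}
The Casimir operator of these spins, acting by commutators, has smallest positive eigenvalue $4$. Thus
\begin{equation}\label{poinc}
\sum_{i\in S}\partial_i\ge2\|\Pi-1\otimes Y\|^2 .
\end{equation}
The right side is at least $2jk$, since $2N_0^{k-2}\ge k$. Averaging over $S$ gives $\partial(\Pi)\ge2jn$.

(c) Define $k\le d-1$ as before, with $N_0=2$. The even monomials in any $2k+1$ Majorana operators span a full matrix algebra of size $2^k$. It splits off a tensor factor of $\mathcal H$, and (\ref{dist}) applies. On monomials of degree $e$, the Casimir operator of $so(2k+1)$ equals $e(2k+1-e)$, which is at least $2k$ for even $e>0$. So these $k(2k+1)$ generators contribute at least $k2^{k-2}$ to $\partial(\Pi)$. Averaging over the choice of Majorana operators gives
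\[
\partial(\Pi)\ge d(2d-1)\frac{2^{k-2}}{2k+1}\ge\frac{d(2d-1)}6\ge\frac23\Delta_0 .\qquad\square
\]

\subsection{Extreme energy levels}

{\bf Lemma 3.} {\it If $r>s$, then $W\ge\kappa(r-s+1)/4$.}

{\it Proof.} If $\omega$ is not dominant, then $M_\omega^2\le M_\omega-M_\omega^2$. This means $\|(L_a^\omega)_\parallel\|\le\|(L_a^\omega)_\perp\|$, and Lemma 1 gives
\begin{equation}\label{nondom}
\sum_a\sum_{\omega\notin\Phi_0}\V(L_a^\omega)\le2W .
\end{equation}

Fix an eigenvalue $E_0$. The classes of the numbers $E-E_0$ form a finite set $\Sigma$ which affinely spans $\Phi/\Phi_0\cong\mathbb Q^{r-s}$. Its convex hull has at least $r-s+1$ vertices. For $v\in\Sigma$, let $\Pi_v$ be the sum of the $P_E$ in the class $v$. These projectors are mutually orthogonal and differ from $0$ and $1$.

Let $v$ be a vertex, $\omega\notin\Phi_0$ and $A=L_a^\omega$. The points $v+\omega$ and $v-\omega$ cannot both lie in $\Sigma$, so $\Pi_vA=0$ or $A\Pi_v=0$. In the first case $\Pi_v(A-\av A_x)x=-\av A_x\Pi_vx$, and consequently
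\[
\|\Pi_vA^\dagger x\|\le\|\Pi_v(A^\dagger-\av{A^\dagger}_x)x\|+\|\Pi_v(A-\av A_x)x\| .
\]
In the second case the same holds with $A$ and $A^\dagger$ exchanged. Square, integrate over $x$ and sum over the vertices:
\[
\sum_{v\ {\rm vertex}}\big(\|A\Pi_v\|^2+\|\Pi_vA\|^2\big)\le2\V(A^\dagger)+2\V(A)=4\V(A).
\]
Now sum over $a$ and $\omega\notin\Phi_0$. The left side becomes $2\sum_v\partial(\Pi_v)\ge2\kappa(r-s+1)$. The right side is at most $8W$ by (\ref{nondom}). $\square$

\subsection{The number of independent dominant frequencies}

Put $\epsilon^2=W/((1-\beta)I)=WD/(N\Delta_0)$. Since $\sum_a\|(L_a^\omega)_\perp\|^2=I\tr(M_\omega-M_\omega^2)$, Lemma 1 gives
\begin{equation}\label{eps}
\sum_{\omega\ne\omega'}\tr M_\omega M_{\omega'}=\sum_\omega\tr(M_\omega-M_\omega^2)\le\epsilon^2,\qquad
\sum_{\omega\ {\rm not\ dominant}}\!\!\tr M_\omega\le2\epsilon^2 .
\end{equation}

{\bf Lemma 4.} {\it If $\epsilon^2\le1/(1000h^2D)$, then $s\le l$.}

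{\it Proof.} Take a nonzero $\mathbb Q$-linear map $\phi:\Phi_0\to\mathbb C$. Put $\phi_\omega=\phi(\omega)$ for dominant $\omega$ and $\phi_\omega=0$ otherwise, and normalize so that $\max|\phi_\omega|=1$. The matrix $X=\sum_\omega\phi_\omega M_\omega$ is antisymmetric. We show that it is nearly normal and nearly an inner derivation. If $s>l$, that derivation can be chosen nilpotent, which will be a contradiction.

{\it Step 1: $X$ is nearly normal.} $X$ is the compression to $\gc$ of the normal map $\hat XA=\sum_\omega\phi_\omega A^\omega$. Let $B$ and $B'$ be the blocks of $\hat X$ and $\hat X^\dagger$ leading from $\gc$ to its orthogonal complement. By (\ref{eps}),
\[
\|B\|^2=\|B'\|^2=\frac12\sum_{\omega,\omega'}|\phi_\omega-\phi_{\omega'}|^2\tr M_\omega M_{\omega'}\le2\epsilon^2 .
\]
Moreover $[X,X^\dagger]=B^\dagger B-B'^\dagger B'$ and $\|X\|^2+\|B\|^2=\sum_\omega|\phi_\omega|^2\tr M_\omega>1/2$. Hence
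\begin{equation}\label{normal}
\|[X,X^\dagger]\|_1\le4\epsilon^2,\qquad\|X\|^2\ge\tfrac12-2\epsilon^2 .
\end{equation}

{\it Step 2: the evolution nearly preserves the bracket.} Let $f\in g^{\otimes3}$ be the antisymmetric tensor $f_{abc}=(L_a\times L_b,L_c)$. We use the standard identities $\sum_{b,c}f_{abc}f_{a'bc}=2h\delta_{aa'}$ and $|\rho|^2=hD/12$ (Freudenthal--de Vries).

Put $R=\sum_\omega e^{i\omega t}M_\omega$, so that $RA=A(t)_\parallel$. Commutation with $g$ preserves the orthogonal complement of $\gc$, so
\[
R(L_a\times L_b)=RL_a\times RL_b+\theta_{ab},\qquad\theta_{ab}=\big(L_a(t)_\perp\times L_b(t)_\perp\big)_\parallel .
\]
Pair $\theta_{ab}$ with a unit $Z\in g$. Using (\ref{eig}), the bound $|\av Z_x|\le|\lambda|$, the Robertson uncertainty relation and the Cauchy--Schwarz inequality, we get
\[
|\theta_{ab}|\le\frac{2|\lambda|}{\beta I}\sqrt{\V(L_a(t)_\perp)\,\V(L_b(t)_\perp)} .
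\]
The time average of $(\sum_{a,b}|\theta_{ab}|^2)^{1/2}$ is therefore at most $2|\lambda|W/(\beta I)=2\Delta_0\epsilon^2/|\lambda|\le4|\rho|\epsilon^2$. Since $R$ is a contraction,
\begin{align*}
\av{f,R^{\otimes3}f}&=\sum_{a,b}\big(RL_a\times RL_b,\,R(L_a\times L_b)\big)\\
&\ge2h\|R\|^2-\sqrt{2hD}\,\Big(\sum_{a,b}|\theta_{ab}|^2\Big)^{1/2}.
\end{align*}
The time average of $\|R\|^2$ is at least $D-\epsilon^2$, and $4|\rho|\sqrt{2hD}<2hD$. So the time average of $\|f\|^2-\av{f,R^{\otimes3}f}$ is at most $2h(1+D)\epsilon^2$.

{\it Step 3: $X$ is nearly an inner derivation.} Give each triple of frequencies the non-negative weight $\av{f,(M_{\omega_1}\otimes M_{\omega_2}\otimes M_{\omega_3})f}$. By Step 2, the triples with $\omega_1+\omega_2+\omega_3\ne0$ have total weight at most $2h(1+D)\epsilon^2$. By (\ref{eps}), those with a non-dominant member have total weight at most $12h\epsilon^2$. On all other triples $\phi_{\omega_1}+\phi_{\omega_2}+\phi_{\omega_3}=0$.

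Let $X\cdot f=(X\otimes1\otimes1+1\otimes X\otimes1+1\otimes1\otimes X)f$. This is the projection on $\gc^{\otimes3}$ of the same expression with $\hat X$, whose squared norm is the weighted sum of $|\phi_{\omega_1}+\phi_{\omega_2}+\phi_{\omega_3}|^2$. As $D\ge3$,
\[
\|X\cdot f\|^2\le9h(14+2D)\epsilon^2\le60hD\epsilon^2 .
\]
Let $Y=\ad z$, $z\in\gc$, be the orthogonal projection of $X$ on the inner derivations. Then
\[
\|X\cdot f\|^2=6h\|X-Y\|^2 .
\]
It suffices to check this for real antisymmetric $X$. Expanding gives $\|X\cdot f\|^2=6h\|X\|^2+6S$, with $S=\sum X_{ad}X_{be}f_{dbc}f_{aec}$. Contracting the Jacobi identity with $X_{ad}X_{be}$ gives $2S=-\sum_c(\sum_{a,d}X_{ad}f_{adc})^2=-2h\|Y\|^2$, as required. We conclude that
\begin{equation}\label{delta}
\delta:=\|X-Y\|\le\sqrt{10D}\,\epsilon\le\frac1{10h}\le\frac1{20}.
\end{equation}

{\it Step 4: the choice of $\phi$.} Suppose $s>l$. Before normalization, $z$ depends linearly on $\phi\in\mathbb C^s$. The nilpotent elements of $\gc$ are the common zeros of $l$ homogeneous polynomials of positive degree \cite{Kostant}. Hence $z$ is nilpotent for some $\phi\ne0$, which we normalize as above.

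Choose a Cartan subalgebra of $g$ and positive roots so that $z$ is a combination of positive root vectors. Let $\Lambda$ be the Hermitian operator that grades $\gc$ by the height of the roots. Its operator norm is $h-1$. The homogeneous components of $Y$ are orthogonal and raise the height by at least one. Using (\ref{normal}) we obtain
\[
\|Y\|^2\le\tr\big([\Lambda,Y]Y^\dagger\big)\le h\|[Y,Y^\dagger]\|_1\le h\big(4\epsilon^2+4\delta\|Y\|+2\delta^2\big).
\]
By (\ref{delta}) this gives $\|Y\|^2\le0.4\|Y\|+0.02$. But (\ref{normal}) and (\ref{delta}) also give $\|Y\|>0.65$, a contradiction. $\square$

\section{Relation between NDDF and the generation of quantumness}

\subsection{Examples}

The first example shows that the conjecture of \cite{Buric} is false. The other two generate very little quantumness for their NDDF, and will show that our lower bound has the right order.

\subsubsection{Two coupled spins}

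For two spins $1/2$, the Hamiltonian
\[
H=\omega_1J_z^1+\omega_2J_z^2+\mu J_z^1J_z^2,\qquad\mu\ne0,
\]
conserves $J_z^1$ and $J_z^2$, so the hypothesis of the conjecture holds. Nevertheless, as is well known, it entangles. If both spins start along the $x$ axis, each Bloch vector has length $|\cos(\mu t/2)|$, and $\Delta-\Delta_0=\sin^2(\mu t/2)$.

If $\omega_1,\omega_2,\mu$ are rationally independent, then $r=3$ while NSDF $=2$. If $\omega_1=\omega_2=0$, the same quantumness is generated with $r=1$. Thus generation of quantumness does not imply NDDF $>$ NSDF either.

\subsubsection{Free spectra with shifted levels}

Let $u_1,\dots,u_p$ be orthonormal and $H_1=\sum_ie_i|u_i\rangle\langle u_i|$. By Lemma 1, $\F(L_a(t))=\F(L_a(t)-L_a)\le\beta\|L_a(t)-L_a\|^2$. Every oscillating matrix element of $L_a(t)$ is off-diagonal and lies in the row or column of some $u_i$. Hence
\begin{equation}\label{up}
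NQ(H_1)\le2\beta\sum_a\sum_{\omega\ne0}\|L_a^\omega\|^2\le4\beta\sum_{i=1}^p\Delta(u_i).
\end{equation}

For qubits and for the fermions of Example 2, all $N$ weight vectors are coherent. Set aside $l+1$ of them with affinely independent weights, and choose $u_1,\dots,u_{r-l}$ among the others. Take $H_0$ in the Cartan subalgebra such that the values of the simple roots on $H_0$ and the numbers $e_i$ are rationally independent. Then $H=H_0+H_1$ has NDDF $=r$. Since $H_0$ commutes with $H_1$ and $\Delta$ is $G$-invariant,
\begin{equation}\label{up1}
Q(H)=Q(H_1)\le4\beta\Delta_0\,\frac{r-l}N,\qquad l<r<N .
\end{equation}
For qubits these Hamiltonians conserve every $J_z^i$. Under the hypothesis of the conjecture the quantum NDDF can therefore reach $2^n-1$, while the classical orbits lie on tori of dimension at most $n$.

\subsubsection{Arbitrary Einstein systems}

For $r\le N/10$ there are $r$ orthonormal vectors with $\Delta(u_i)\le4\Delta_0$. Suppose that $p<r$ of them have been found, and let $\Pi$ project on their span. Then $\partial(\Pi)\le4p\Delta_0$, and commuting $\Pi$ past $L_a$ gives
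\[
\int\sum_a\|(L_a-\av{L_a}_x)(1-\Pi)x\|^2dx\le2N\Delta_0+4\partial(\Pi)<4\Delta_0(N-p).
\]
Since $\int\|(1-\Pi)x\|^2dx=N-p$, some normalized vector $(1-\Pi)x$ has quantumness below $4\Delta_0$. We take it as $u_{p+1}$. For rationally independent $e_1,\dots,e_r$, the Hamiltonian $H_1$ has NDDF $=r$, and (\ref{up}) gives
\begin{equation}\label{up2}
Q(H_1)\le16\beta\Delta_0\,\frac rN .
\end{equation}

\subsection{Formulation and proof of the main theorems}

{\bf Theorem 1.} {\it Let $H$ be any Hamiltonian of an Einstein system, with NDDF $=r>l$. Then
\begin{equation}\label{main}
Q(H)\ \ge\ \frac{\beta\eta\kappa\,(r-l+1)}{4N+1000\,h^2D^3},
\end{equation}
where $\kappa$ is bounded below by Lemma 2. If $r\ge D$, then also $Q(H)\ge\beta\eta\kappa(r-D+2)/(4N)$.}

In particular, (\ref{main}) applies whenever NDDF $>$ NSDF.

{\it Proof.} The last statement follows from (\ref{QW}), Lemma 3 and $s<D$. If $s\le l$, then (\ref{main}) follows from (\ref{QW}) and Lemma 3 as well. If $s>l$, Lemma 4 and $\kappa\le\Delta_0$ give $\kappa D\le1000h^2D^3W/N$. Lemma 3 gives $\kappa(r-D)\le4W$, which is trivial for $r\le D$. Adding,
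\[
\kappa r\le\big(4+1000h^2D^3/N\big)W ,
\]
and (\ref{QW}) completes the proof. $\square$

Let $Q_{\min}(r)$ be the infimum of $Q(H)$ over Hamiltonians with NDDF $=r$. The sign $\asymp$ denotes equality up to positive constant factors.

{\bf Corollary.} {\it With absolute constants,
\[
\begin{array}{lll}
n\ \mbox{qubits:}&Q_{\min}(r)\asymp n\,2^{-n}(r-n),& n<r<2^n,\\[2pt]
d\ \mbox{fermionic modes:}&Q_{\min}(r)\asymp d\,2^{-d}(r-d),& d<r<2^{d-1},\\[2pt]
n\ \mbox{spins } j:&Q_{\min}(r)\asymp nj\,(2j+1)^{-n}\,r,& 2n\le r\le N/10 .
\end{array}
\]
For Einstein systems with $\lambda=k\lambda_1$, such as $k$ bosons in a fixed number of modes, $Q_{\min}(r)\asymp kr/N$ for $2l\le r\le N/10$, with constants independent of $k$ and $r$.}

{\it Proof.} The upper bounds are (\ref{up1}) and (\ref{up2}). In each family $h^2D^3/N$ is bounded above, while $\eta$ and $\kappa/\Delta_0$ are bounded below by Section 3 and Lemma 2. The lower bounds follow from (\ref{main}). $\square$

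For a single large spin this reads $Q_{\min}(r)\asymp r$, so the cost of each additional degree of freedom stays finite as $j\to\infty$. For qubits we can also find the exact constant in the threshold.

{\bf Theorem 2.} {\it For $n$ qubits, the infimum of $Q(H)$ over all Hamiltonians with NDDF $>$ NSDF equals $(\frac43+o(1))\,n2^{-n}$ as $n\to\infty$.}

{\it Proof.} Here $\beta=1/3$ and $\kappa=\Delta_0=n$. The upper bound is (\ref{up1}) with $r=n+1$.

Conversely, let $r>n$ and $NQ(H)\le4n/3$. All estimates below are uniform in $H$. By (\ref{QW}), $W\le8n$, so $\epsilon^2=O(n2^{-n})$. For large $n$, Lemma 4 gives $s\le n<r$. The set $\Sigma$ in the proof of Lemma 3 then has at least two points. Put
\[
\mathcal OA=\sum_{\omega\notin\Phi_0}A^\omega=A-\sum_{v\in\Sigma}\Pi_vA\Pi_v,\qquad K=\sum_a\|\mathcal OL_a\|^2=\sum_{v\in\Sigma}\partial(\Pi_v).
\]
Lemma 2 gives $K\ge2n$, and (\ref{nondom}) gives $K=O(n)$.

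Inequality (\ref{poinc}), applied to the set of all spins, shows that $\partial(\Pi)\ge p$ for a projector of rank $p\le N/2$. Hence the $\Pi_v$ other than the largest have total rank $O(n)$, and every operator $\mathcal OA$ has rank $O(n)$. Also, $\int(|x\rangle\langle x|)^{\otimes2}dx$ is $(2/3)^n$ times a projector, so $\int|\av B_x|^2dx\le(2/3)^n\|B\|_1^2$ for any $B$. Thus $\int|\av{\mathcal OA}_x|^2dx=o(1)\|A\|^2$. For traceless $A$ it follows that
\[
\F(A)=\F(A-\mathcal OA)+\beta\|\mathcal OA\|^2+o(1)\|A\|^2\ge\beta\|\mathcal OA\|^2-o(1)\|A\|^2 .
\]
Apply this to the operators $(L_a^\omega)_\perp=L_a^\omega-M_\omega L_a$, whose squared norms sum to $O(n)$:
\[
NQ\ge\beta\sum_{a,\;\omega\in\Phi_0}\|\mathcal OM_\omega L_a\|^2+\beta\sum_{a,\;\omega\notin\Phi_0}\|L_a^\omega-\mathcal OM_\omega L_a\|^2-o(n).
\]
We have $\sum_a\|\mathcal OM_\omega L_a\|^2=\tr\mathcal KM_\omega^2$, where $\mathcal K\ge0$ is the Gram matrix of the $\mathcal OL_a$ and has trace $K$. By (\ref{eps}), in operator norm, $\sum_{\omega\in\Phi_0}M_\omega^2=1+O(\epsilon^2)$ and $\sum_{\omega\notin\Phi_0}M_\omega^2=O(\epsilon^2)$. Each of the two sums is therefore $K(1+o(1))$. Hence $NQ\ge2\beta K-o(n)\ge4n/3-o(n)$. $\square$

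A threshold exists without the Einstein condition too, although the following argument does not give its size.

{\bf Theorem 3.} {\it For every system of Section 2.1 there is $Q_*>0$ such that any $H$ with $Q(H)<Q_*$ is unitarily equivalent to an element of $g\oplus\mathbb R1$. In particular, its NDDF is at most $l$.}

{\it Proof.} The continuous function $e(U)=N^{-1}\int(\Delta(Ux)-\Delta_0)dx$ on $U(N)$ vanishes exactly on the compact group $G'$ of unitaries preserving $\Gamma$. By \cite{MZ}, $G'$ has a neighbourhood $O$ such that every compact subgroup contained in $O$ is conjugate to a subgroup of $G'$. By compactness there is $e_0>0$ such that $e(U),e(U')<e_0$ implies $UU'\in O$.

The number $Q(H)$ is the Haar mean of $e$ over the closure $\mathbb T$ of $\{e^{-iHt}\}$. If $Q(H)<e_0/2$, then $e<e_0$ on a subset of $\mathbb T$ of measure greater than $1/2$. Every element of $\mathbb T$ is a product of two elements of such a subset, so $\mathbb T\subset O$. Being connected, $\mathbb T$ is conjugate to a subgroup of $U(1)G$ by Remark 1. $\square$

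\section{Summary}

Conservation of the structural variables neither prevents the generation of quantumness nor limits the quantum NDDF. The relation that does hold involves the spectrum alone: every rationally independent Bohr frequency beyond the rank of the dynamical algebra costs a definite amount of quantumness. We have determined this cost up to absolute constants for qubits and for fermionic Fock space, for all values of NDDF above the rank. For higher spins and for a fixed phase space, we have determined its order in the range $2l\le r\le N/10$. For qubits the threshold is asymptotically exact.

The results concern infinite-time averages in finite-dimensional systems and give no time scale. We do not claim that (\ref{main}) has the right order when $N$ is small compared with $h^2D^3$. For systems that are not Einstein, such as unequal spins, only the existence of a threshold has been proved.

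\end{document}
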